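# Cauchy problem in the Jordan frame beyond scalar-tensor theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theories in which matter couples to a metric $A^2g_{\mu\nu}$ whose scaling function depends on vector fields or on field derivatives. Their Jordan frame equations are known to reduce to second order in time, but this does not decide whether they can be solved. We address that question for a barotropic perfect fluid, without assuming symmetry or weak coupling. For one ghost-free scalar or vector, we find an exact critical value of the scalar gradient, or of the vector, in the rest space of the fluid. The nonlinear Cauchy problem is locally well posed below this value. Above it the problem is ill posed, even if a finite loss of derivatives is allowed. The critical value vanishes with the sound speed. With dust, all ghost-free data on which the coupling is active are ill posed, homogeneous cosmologies included. For any collection of scalars and vectors we give an explicit sufficient condition for well-posedness. We also show that, for canonical kinetic terms, the usual coupling $A(\phi)$ is the only one that is compatible with cold dilute matter.

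## I. Introduction

In scalar-tensor theories, matter moves in a Jordan frame metric $\tilde g_{\mu\nu}=A^2(\phi)g_{\mu\nu}$, while the Einstein frame metric $g_{\mu\nu}$ has the action of general relativity. The search for analogues of spontaneous scalarization [1] led to theories where $A$ depends on a vector field or on derivatives [2]. Derivative-dependent scalings also produced early examples of degenerate higher-order scalar-tensor (DHOST) theories [3]. They generate the DHOST family that survives the bounds on the speed and decay of gravitational waves [4].

The Jordan frame equations of these theories contain up to four derivatives. Ramazanoğlu [5], extending Ref. [3], showed for a generic field content that they can be brought to second order in time. He concluded that the change of frame adds no ill-posedness, and noted that well-posedness of the Einstein frame itself was not established. Counting degrees of freedom in the presence of matter [6] does not settle this either.

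Well-posedness is known for $A(\phi)$ [7] and for weakly coupled Horndeski theories [8]. Vectorization is known to involve ghost or gradient instabilities [9], and the effective metric of a self-interacting vector can degenerate [10]. These pathologies belong to the new field itself. The one we study comes from its mixing with sound. Such mixing has been analyzed on homogeneous backgrounds [11], and a kinetic conformal coupling is known to act as an effective pressure [12].

The closest earlier work is that of Babichev and Lehébel [13]. In a spherical, quasistatic, weak-field approximation, they found that DHOST terms shift the sound speed and destabilize dust for one sign of a parameter. That parameter is singular for the purely conformal theories considered here. Our mechanism is also related to the two-stream instability of relativistic fluids [14].

We replace the conditional statement of Ref. [5] by nonlinear theorems with a sharp threshold. Unlike in Ref. [13], no choice of sign of the coupling saves dust: the absence of a ghost is what forces the instability.

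In Sec. II we set up the Cauchy problem in both frames. In Sec. III we find the threshold for a derivatively coupled scalar and treat dust. In Sec. IV we carry the results over to vectors, and in Sec. V we treat generic field content. We discuss the results in Sec. VI. The Appendix shows that a complex characteristic makes the constrained nonlinear problem ill posed.

## II. Changing the frame in the presence of a fluid

We use the signature $(-+++)$ and the Einstein frame action

$$
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-U\right],\qquad U=L+A^4\tilde\rho(n/A^3). \tag{1}
$$

There are finitely many scalars $\phi$ and vectors $X$. We write $q$ for the one-forms that enter the action, namely the gradients $d\phi$ and any undifferentiated vectors, and we write $F=dX$. A vector that enters only through $F$ is a gauge field. The scalars $L$ and $A>0$ are smooth functions of $g,\phi,q,F$.

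The fluid is minimally coupled to $\tilde g=A^2g$. It has energy density $\tilde\rho(\tilde n)>0$, pressure $\tilde p\ge0$ and sound speed $0\le c<1$. Its Einstein frame number density is $n=A^3\tilde n>0$, and its $g$-unit velocity is $u$. With $h=\partial U/\partial n=A\tilde\rho'$ and $w=nh$,

$$
\frac{\delta h}{h}=c^2\frac{\delta n}{n}+(1-3c^2)\,\delta\ln A . \tag{2}
$$

Let $\varpi=hu$, and define derivatives of $U$ at fixed $n$ by $\delta U=U_\phi\delta\phi+U_q^\mu\delta q_\mu+\frac12U_F^{\mu\nu}\delta F_{\mu\nu}$. The matter equations are

$$
\nabla_\mu(nu^\mu)=0,\qquad \iota_u d\varpi=0, \tag{3}
$$

$$
\nabla_\mu U_q^\mu=U_\phi\ \text{(scalars)},\qquad \nabla_\mu U_q^\mu=0,\quad \nabla_\mu U_F^{\mu\nu}=U_q^\nu\ \text{(vectors)}, \tag{4}
$$

$$
d\phi=q,\quad dq=0\ \text{(scalars)},\qquad dq=F,\quad dF=0\ \text{(vectors)}. \tag{5}
$$

For a gauge field $U_q=0$, and only the equations for $F$ are kept. Einstein's equations have the source

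$$
T^\mu{}_\nu=nu^\mu\varpi_\nu+U_q^\mu q_\nu+U_F^{\mu\rho}F_{\nu\rho}+(w-U)\delta^\mu_\nu , \tag{6}
$$

where sums over fields are understood.

At fixed $\phi$ and $X$, the map $g\mapsto\tilde g$ is algebraic. It is locally invertible when $1+2g_{\mu\nu}\,\partial\ln A/\partial g_{\mu\nu}\neq0$. On such a branch, the chain rule shows that the metric equations of the two frames are equivalent, and then so are the remaining equations. By Jordan frame data we mean the images of Einstein frame data. Our results then hold in both frames, up to a fixed shift in the number of derivatives. We do not consider the singular points of the map [15].

To obtain an evolution system, choose a timelike vector $v$ that depends smoothly on the fields. Contract Eqs. (5) with $v$, impose the equation for $U_F$ modulo $v^\nu$, and keep the other equations. Use wave gauge, with unit lapse and zero shift initially. For $W=(g,\partial g,\phi,n,u,q,F)$ this gives

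$$
\partial_tW+\mathsf A^j(W)\,\partial_jW=\mathsf B(W) \tag{7}
$$

on any noncharacteristic spacelike slice. The principal part is block diagonal. The metric block and the transport equation for $\phi$ are symmetric hyperbolic, so only the matter block $(n,u,q,F)$ needs attention.

Solutions of Eq. (7) with constrained data solve all the equations. A closed form $C$ with $\iota_vC=0$ obeys $\mathcal L_vC=0$, so it vanishes if it vanishes initially. Apply this in turn to $dF$, to $dq-F$ or $dq$, and to $d\phi-q$. The vector $\nabla_\mu U_F^{\mu\nu}-U_q^\nu$ is then divergence free and parallel to $v$, so it vanishes by the initial Gauss law. Hence $\nabla_\mu T^{\mu\nu}=0$, and the wave gauge condition propagates as usual.

Now consider a real or complex covector $\xi$ with $u\cdot\xi\ne0$ and $v\cdot\xi\neq0$. The plane waves of the matter block are the solutions of

$$
\xi\wedge\delta\varpi=\xi\wedge\delta q=\xi\wedge\delta F=0,\qquad \xi\cdot\delta(nu)=\xi\cdot\delta U_q=\iota_\xi\,\delta U_F=0 . \tag{8}
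$$

We call $\xi$ *characteristic* if there is a nonzero solution. All slices are spacelike and noncharacteristic, with future unit normal $N$. A slice is *compatible* with the fluid if no covector on the segment from $u$ to $N$ is characteristic.

We use two notions, both for data that satisfy the constraints.

* Data on a three-torus with $W|_{t=0}\in H^s$, $s\geq4$, are **well posed** if they have a unique wave gauge solution in $C([0,T];H^s)$. We also require that $T$ and the norm be locally uniform in the data, and that the solution depend continuously on the data in $H^{s'}$ for $s'<s$.
* Smooth data are **ill posed at $x_0$** if the following holds for every integer $m\ge2$ and every $\delta>0$. There are smooth data within $\delta$ of them in $C^{2m-1}$ that have no solution with $\|W\|_{C^m}\le1/\delta$ on $\{0\le t\le\delta,\ |x-x_0|\le\delta\}$.

The second notion excludes estimates with any fixed loss of derivatives. It is preserved under smooth limits of the data.

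For well-posedness we use a standard theorem [16]. Suppose there is a positive definite symmetric matrix $\mathsf S(W,k)$, smooth and homogeneous of degree zero in $k\ne0$, for which $\mathsf S\mathsf A^jk_j$ is symmetric. Then Eq. (7) is well posed in the above sense. Such an $\mathsf S$ exists if $\mathsf A^jk_j$ has, locally in $(W,k)$, a smooth basis $\mathsf E$ of real eigenvectors. One takes $(\mathsf E\mathsf E^T)^{-1}$ and patches with a partition of unity.

For ill-posedness we use the following result, proved in the Appendix.

**Lemma.** *If $\xi'+\tau N$ is characteristic at $x_0$ for some real $\xi'$ and nonreal $\tau$, then smooth data are ill posed at $x_0$.*

## III. Cauchy problem for ghost-based spontaneous scalarization

Consider one scalar, with $L$ and $A$ arbitrary functions of $\phi$ and $K=q^\mu q_\mu$. Define

$$
\Lambda=\partial_K\ln A,\qquad G=2U_K,\qquad H=4U_{KK},\qquad M=4w\Lambda^2(1-3c^2)^2 . \tag{9}
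$$

In the rest frame of the fluid, write $q=(q_0,\mathbf q)$, $Q=|\mathbf q|$ and $\xi=(-\omega,\mathbf k)$. Then $q\cdot\xi=q_0\omega+\mathbf q\cdot\mathbf k$. The effective metric of the scalar is

$$
Z(\xi)=G\,\xi^2+H(q\cdot\xi)^2 .
$$

It is Lorentzian and ghost free, with $u$ timelike, when

$$
G>0,\qquad G-Hq_0^2>0 . \tag{10}
$$

Put $\delta q=b\xi$ and $\nu=\delta n/n$. Equations (2) and (8) give

$$
\begin{aligned}
\omega\nu&=\mathbf k\cdot\delta\mathbf u,\\
\omega\,\delta\mathbf u&=\mathbf k\left[c^2\nu+2\Lambda(1-3c^2)(q\cdot\xi)\,b\right],\\
0&=Z(\xi)\,b+2w\Lambda(1-3c^2)(q\cdot\xi)\,\nu .
\end{aligned} \tag{11}
$$

For $\omega\ne0$, the characteristics are therefore the zeros of

$$
D(\xi)=(c^2k^2-\omega^2)Z(\xi)-Mk^2(q\cdot\xi)^2 . \tag{12}
$$

The mixing coefficient $M$ is never negative, whatever the sign of the coupling.

Set $k=1$ and $y=\mathbf q\cdot\mathbf k$, which ranges over $[-Q,Q]$. Then

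$$
D(\omega,y)=G(c^2-\omega^2)(1-\omega^2)-\left[M-H(c^2-\omega^2)\right](q_0\omega+y)^2 . \tag{13}
$$

If $M\le Hc^2$, define $Q_*=\infty$. Otherwise define

$$
Q_*=\max_{|\omega|\le c}\left[|q_0\omega|+\sqrt{\Phi(\omega)}\right],\qquad
\Phi=\frac{G(c^2-\omega^2)(1-\omega^2)}{M-H(c^2-\omega^2)} . \tag{14}
$$

**Theorem 1.** *Assume Eq. (10), $c>0$, $M>0$ and a compatible slice. If $Q<Q_*$ everywhere, the data are well posed. If $Q>Q_*$ at a point, smooth data are ill posed there.*

We use Gårding's theory of hyperbolic polynomials [17]. If $D(\xi'+\tau u)$ has only real roots $\tau$ for all real $\xi'$, the same holds with $u$ replaced by any covector in the same component of $\{D\ne0\}$. The multiplicity of a root is then the order of vanishing of $D$, which does not depend on that covector. On a compatible slice we may therefore test reality and simplicity of the roots in the rest frame.

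*Roots below the threshold.* We first find $\kappa$ such that

$$
|\kappa|Q<c,\qquad D(\kappa y,y)>0\quad\text{for all }|y|\le Q. \tag{15}
$$

If $M\le Hc^2$, take $\kappa=0$. Otherwise the denominator of $\Phi$ is positive on $[-c,c]$, and $\Phi$ decreases with $\omega^2$. The region

$$
\{|\omega|<c,\ D>0\}=\{|\omega|<c,\ (q_0\omega+y)^2<\Phi(\omega)\}
$$

is thus symmetric and star shaped about the origin. The supremum of $y$ on it is $Q_*$. Choose a point $(\omega_1,y_1)$ in it with $y_1>Q$, and take $\kappa=\omega_1/y_1$.

Next, $D(\pm c,y)=-M(y\pm q_0c)^2\le0$. If this vanishes, then $\partial_\omega D=\mp2cG(1-c^2)\ne0$ there. So $D$ takes negative values on both sides of $\omega=\kappa y$. Its leading coefficient $G-Hq_0^2$ is positive. Hence $D$ has four simple real roots, and $\kappa y$ lies between the middle two.

*Existence.* Take $v=u+\kappa\mathbf q$, which is timelike. The plane $v\cdot\xi=0$ then separates the two middle roots for every direction $\mathbf k$. This condition is open and convex in $v$ at fixed $u\cdot v$. A partition of unity therefore gives a smooth $v(W)$ that satisfies it.

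Since $c>0$, we may use the eight variables $(\delta\varpi,\delta q)$. Fix a real covector $\xi'$ independent of $N$, and consider $\xi=\xi'+\tau N$. For $\delta\varpi=\theta\xi$ and $\delta q=b\xi$, the two divergence equations form a $2\times2$ system for $(\theta,b)$. Inserting $\delta h=\theta\omega$, $\delta\mathbf u=\theta\mathbf k/h$ and Eq. (2) into the first and last lines of Eq. (11) shows that its determinant is $-D/(hc^2)$. There are three groups of eigenvectors.

1. At each of the four simple roots of $D$, take $(\theta,b)$ in the kernel of this system.
2. At $v\cdot\xi=0$, take $\delta\varpi=\theta\xi$ and $\delta q=\zeta+b\xi$. Here $\zeta$ ranges over a two-dimensional complement of $\xi$ among the covectors that annihilate $v$. Since $D(\xi)\ne0$, the divergence equations determine $(\theta,b)$ smoothly.
3. At $u\cdot\xi=0$, take $\delta q=0$ and $\delta\varpi$ orthogonal to $u$ and $\xi$. These two vorticity modes have $\delta h=\delta n=0$, so they solve all the equations.

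The first group has distinct eigenvalues. It therefore spans the four-dimensional space where $\delta\varpi$ and $\delta q$ both lie in $\mathrm{span}(N,\xi')$. The second group supplies the other two components of $\delta q$. The third supplies those of $\delta\varpi$, because a covector in $\mathrm{span}(N,\xi')$ that is orthogonal to $u$ and to the spacelike $\xi$ must vanish. We have a smooth basis even where eigenvalues cross, and well-posedness follows.

*Above the threshold.* The maximum in Eq. (14) is attained in the interior, since $\sqrt\Phi$ has infinite slope at $\pm c$. Hence $D(\omega,Q_*)\le0$ on $[-c,c]$, with a multiple root inside this interval. For $y>Q_*$, we have $D<0$ on all of $[-c,c]$. Roots depend continuously on $y$, so the multiple root leaves the real axis when $y$ slightly exceeds $Q_*$. Such a $y$ is available when $Q>Q_*$, and the Lemma applies. This proves Theorem 1.

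Two limits are useful. When $q_0=0$, as in a static star, the condition $Q<Q_*$ becomes

$$
c^2(G+HQ^2)>MQ^2 . \tag{16}
$$

For a cold fluid with $H/M$ bounded,

$$
Q_*=c\sqrt{q_0^2+G/M}\,\left[1+O(c^2)\right]. \tag{17}
$$

As an example, take the model of Refs. [2,5], with $L=K/8\pi$ and $A=e^{\beta K/2}$. Near the surface of a static polytrope with $\tilde p\propto\tilde\rho^{\,\Gamma}$, we get

$$
Q_*^2\simeq\frac{c^2}{4\pi\beta^2w}\propto\tilde\rho^{\,\Gamma-2}.
$$

If $\Gamma>2$ and the scalar gradient has a finite nonzero surface value, the outer layer of the star is ill posed for either sign of $\beta$.

Equation (17) suggests that dust leaves no room at all. This is true, and it holds for every slicing.

**Theorem 2.** *For dust, all smooth data with $G>0$ and $\Lambda\ne0$ at a point are ill posed at that point.*

First let $\mathbf q\ne0$. Choose a real $\xi_0\ne0$ with $u\cdot\xi_0=q\cdot\xi_0=0$. It is spacelike, and $Z(\xi_0)=G\xi_0^2>0$. With $c=0$, Eq. (12) gives

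$$
D(\xi_0+\epsilon\eta)=-\epsilon^2\left[Z(\xi_0)(u\cdot\eta)^2+M\xi_0^2\,(q\cdot\eta)^2\right]+O(\epsilon^3). \tag{18}
$$

Since $u$ and $q$ are independent, there is a real $\eta_0$ for which $(u\cdot\eta_0,\,q\cdot\eta_0)$ is not proportional to $(u\cdot N,\,q\cdot N)$. For $\eta=\eta_0+\tau N$, the bracket is a quadratic in $\tau$ with no real root. By Rouché's theorem, $D$ has a nonreal root for small $\epsilon$, and the Lemma applies.

Now let $q$ be parallel to $u$ at $x_0$. Add a small function $\chi$ to $\phi$, keeping the geometric data, $T^0{}_\mu$ and $U_q^0$ fixed. The Appendix shows that this determines the remaining variables smoothly, and the constraints are unchanged. In any state with $q\parallel u$, Eq. (6) gives $T^0{}_i=(w+Gq_0^2)u^0u_i$. So $q_i$ lies in the span of $T^0{}_i$. Choosing $\partial_i\chi(x_0)$ outside this span makes $\mathbf q\neq0$. The original data are thus a smooth limit of ill-posed data, which proves Theorem 2.

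On a homogeneous isotropic background $\mathbf q=0$, and Eq. (10) makes all roots of $D$ real. A linear analysis there cannot see the problem. For a small tilt, Eq. (13) gives

$$
|\mathrm{Im}\,\omega|\simeq\frac{\sqrt{GM}}{G+Mq_0^2}\,|\mathbf q\cdot\mathbf k| ,
$$

which grows without bound with $k$. By contrast, dust in general relativity has a double real characteristic but remains solvable [18].

The complex roots persist if we add a term $B(\phi,K)\Box\phi$ to $L$, which yields the full DHOST family of Ref. [4]. Once the Ricci tensor is eliminated from the scalar equation [19], neither that equation nor the fluid equations contain second derivatives of the metric. Equation (11) then holds with $Z$ replaced by the acoustic metric of the scalar. A form of signature $(-+++)$ is positive on some vector in every two-plane. So a suitable $\xi_0$ exists whenever the scalar is ghost free, and Eq. (18) gives complex characteristics if $\Lambda\neq0$ and $\mathbf q\neq0$. We have not extended the Lemma to this larger family.

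## IV. Cauchy problem in theories of spontaneous vectorization

Now take

$$
L=\frac{F^{\mu\nu}F_{\mu\nu}}{16\pi}+L_0(K),\qquad A=A(K),\qquad K=X^\mu X_\mu .
$$

Here $A$ contains no derivatives, and the transformation between frames can be made globally invertible [5]. One might expect this theory to escape the previous section, but it does not.

With $q=X$ and the definitions (9), the field equation and its divergence read

$$
\nabla_\mu F^{\mu\nu}=4\pi GX^\nu,\qquad \nabla_\mu(GX^\mu)=0 . \tag{19}
$$

In Eq. (7), the variables $F$ form a separate Maxwell block, which is symmetric hyperbolic. The right-hand side of $dX=F$ is of lower order. The block $(n,u,X)$ is therefore exactly the one studied in Sec. III.

**Theorems 1 and 2 hold for this theory, with $q$ replaced by $X$.** The only change in the proofs is in the last step of Theorem 2. There we replace $X_i$ by $X_i+\partial_i\chi$ at fixed $F$ and $GX^0$. This preserves the Gauss law and the Maxwell part of $T^0{}_i$, and we apply the same argument to the remainder of $T^0{}_i$.

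For the massless model of Ref. [5], with $L_0=0$ and $A=e^{\beta K/2}$, we have $G=\beta A^4(\tilde\rho-3\tilde p)$. In nonrelativistic matter, $\beta<0$ gives the known ghost [9]. For $\beta>0$ and $\beta X_0^2<1$, Eq. (10) holds at low density. There $G\simeq\beta w$ and $H\simeq M\simeq\beta^2w$, so

$$
Q_*\simeq c\sqrt{X_0^2+1/\beta}\,.
$$

The density has dropped out. For any polytrope with $\Gamma>1$, a fixed nonzero $\mathbf X$ exceeds the threshold at low enough density, even though the effective metric of the vector is healthy.

## V. Cauchy problem for generic spontaneous tensorization

We return to the general action (1). Let $\alpha=\partial\ln A/\partial(q,F)$. Split $(q,F)$ into the components $E$ with an index along $u$ and the purely spatial components $B$. Let $U_{EE}$ and $U_{BB}$ be the corresponding Hessians at fixed $n$.

**Theorem 3.** *Data on a compatible slice are well posed if, everywhere on it,*

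$$
U_{EE}<0,\qquad U_{BB}>0,\qquad c^2>w(1-3c^2)^2\,\alpha_B^TU_{BB}^{-1}\alpha_B . \tag{20}
$$

For one scalar, the last inequality is Eq. (16). The condition is therefore sharp when $q_0=0$. It also covers the case $M=0$ that was left out of Theorem 1.

The proof uses the canonical energy current [20]. Collect the forms as $\mathcal F=(\varpi,q,F)$, and regard $\Psi=w-U$ as a function of $\mathcal F$, which is possible because $c>0$. Then

$$
\mathcal G\equiv-\partial\Psi/\partial\mathcal F=(nu,\,U_q,\,U_F).
$$

Take $v=u$. Pairing the reduced equations with a test variation gives the symbol

$$
\begin{aligned}
\mathcal A(\xi)[\delta,\delta']&=\langle\iota_u\delta\mathcal F,\iota_\xi\delta'\mathcal G\rangle-\langle\delta\mathcal G,\iota_u(\xi\wedge\delta'\mathcal F)\rangle\\
&=\langle\xi\wedge\iota_u\delta\mathcal F,\delta'\mathcal G\rangle+\langle\delta\mathcal G,\xi\wedge\iota_u\delta'\mathcal F\rangle-(u\cdot\xi)\langle\delta\mathcal G,\delta'\mathcal F\rangle .
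\end{aligned} \tag{21}
$$

It is symmetric, since $\langle\delta\mathcal G,\delta'\mathcal F\rangle$ is minus the Hessian of $\Psi$. By Eq. (2), that Hessian is

$$
\delta^2\Psi=\frac{w}{c^2}\left[\frac{\delta h}{h}-(1-3c^2)\,\delta\ln A\right]^2-\frac{w}{h^2}|\delta\boldsymbol\varpi|^2-\delta^2U\big|_n .
$$

At $\xi=u$, Eq. (21) is the temporal block of $\delta^2\Psi$ minus its spatial block:

$$
\begin{aligned}
\mathcal A(u)={}&\frac{w}{c^2}\left[\frac{\delta h}{h}-(1-3c^2)\,\alpha_E\cdot\delta E\right]^2-U_{EE}[\delta E]+\frac{w}{h^2}|\delta\boldsymbol\varpi|^2\\
&+U_{BB}[\delta B]-\frac{w(1-3c^2)^2}{c^2}(\alpha_B\cdot\delta B)^2 .
\end{aligned} \tag{22}
$$

This is positive definite under Eq. (20). In particular the pairing is invertible, so the symmetric system is equivalent to the reduced one. On a compatible slice, $\mathcal A$ is nondegenerate along the segment from $u$ to $N$, so $\mathcal A(N)$ is also positive. The system is symmetric hyperbolic, which proves Theorem 3.

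Could several fields cooperate to remove the instability of cold matter? Electric and magnetic fields do contribute to it with opposite signs. Nevertheless, the answer is no. Call $L$ *canonical* if it is a potential plus terms $\frac12q\cdot q$ and $\frac14F_{\mu\nu}F^{\mu\nu}$, with positive definite coefficient matrices that may depend on $\phi$.

**Theorem 4.** *Let $L$ be canonical.*

*(i) If $A$ depends only on $\phi$, all data with $c>0$ are well posed.*

*(ii) Suppose instead that $\alpha\ne0$ at some field value, however small it is. Let the fluid satisfy $w\to0$ and $c^2/w\to0$ as $n\to0$, as dust and polytropes with $\Gamma>2$ do. Then there are local data that take this field value at a point and are ill posed there.*

Part (i) follows from Theorem 3. Indeed $\alpha=0$, and no timelike covector is characteristic, so every spacelike slice is compatible.

For part (ii), normalize the coefficient matrices to the identity at the point. Write $\delta(q,F)=\xi\wedge b$, and for $\xi^2\neq0$ take the vector amplitudes in $b$ orthogonal to $\xi$. Equation (8) becomes

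$$
\left[\xi^2+O(w)\right]b=-w(1-3c^2)\,\nu\,\iota_\xi\alpha,\qquad
(\omega^2-c^2k^2)\,\nu=k^2(1-3c^2)\langle\iota_\xi\alpha,b\rangle .
$$

Eliminating $b$ gives

$$
\omega^2=k^2\left\{c^2-w(1-3c^2)^2\left[\frac{\Theta(\xi)}{\xi^2}+O(w)\right]\right\},\qquad
\Theta(\xi)=\sum\langle\iota_\xi\alpha,\iota_\xi\alpha\rangle . \tag{23}
$$

The sum runs over all the one-forms and two-forms in $\alpha$. The remainder is holomorphic in $\xi$ near any non-null covector.

For null $\xi$, every term in $\Theta$ is nonnegative. This is the null energy condition. A one-form contributes $(\alpha\cdot\xi)^2$. For a two-form, $\iota_\xi\alpha$ is orthogonal to $\xi$, so its norm is positive unless it is parallel to $\xi$.

If $\Theta$ vanished on the whole light cone, every one-form in $\alpha$ would vanish, and every null vector would be an eigenvector of every two-form. By antisymmetry, any two nonparallel null eigenvectors have opposite eigenvalues. Considering three of them shows that all the eigenvalues vanish, so $\alpha=0$.

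Hence $\Theta>0$ at some null covector, and by continuity at some spacelike $\xi_0$. Choose $u$ orthogonal to $\xi_0$, choose any timelike $N$, and put $\xi=\xi_0+\sqrt w\,\tau N$. After division by $w$, Eq. (23) tends to

$$
\tau^2(u\cdot N)^2+\Theta(\xi_0)=0
$$

as $n\to0$, uniformly for bounded $\tau$. Rouché's theorem gives nonreal roots at small $n$, where $N$ is also noncharacteristic. The Appendix shows that such a state is attained by local data, and the Lemma completes the proof.

## VI. Conclusions

We studied whether the Jordan frame equations of generalized scalar-tensor theories can be evolved once the matter is dynamical. Their reduction to second order in time [5] holds on both sides of the threshold we found, so it cannot answer this question.

For ghost-based scalarization and for vectorization, the answer is given by the critical value in Eq. (14). It depends on the sound speed, and it vanishes for dust. For generic scalars and vectors, Eq. (20) guarantees well-posedness. Among canonical theories, only $A(\phi)$ remains well posed for all states of cold dilute matter.

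Our results have limits. We treated barotropic fluids of positive density, so we did not solve the free boundary problem at a stellar surface. We did not decide the borderline $Q=Q_*$, classify backgrounds with a ghost, or include spinors. If the action is regarded as an effective theory, the complex characteristics signal growth at a rate proportional to $k$, up to the scale where that theory or the fluid description fails.

Equations (14) and (20) are algebraic in the evolved variables. They can be checked on a stellar model or during a simulation, in either frame, before any comparison with observations.

## Appendix: Complex characteristics and ill-posedness

For unconstrained systems, results of this kind are due to Métivier and to later authors [21]. We give a direct proof, because our perturbations must satisfy the constraints.

*Parametrizing the data.* At fixed $g$ and $\phi$, consider the map

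$$
(n,u,q,F)\longmapsto\left(T^0{}_\mu,\ U_q^0,\ U_F^{i0},\ q_i,\ F_{ij}\right) \tag{A1}
$$

between spaces of equal dimension. A vector in the kernel of its differential satisfies the field parts of Eq. (8) with $\xi=N$. It also satisfies $N_\mu\delta T^\mu{}_\nu=0$, which by Eq. (6) then reduces to

$$
\varpi\;N\cdot\delta(nu)+n\,\iota_u(N\wedge\delta\varpi)=0 .
$$

Contracting with $u$ shows that the two terms vanish separately. Since $N$ is noncharacteristic, the kernel is trivial, and (A1) is a local diffeomorphism.

We may therefore choose the spatial metric $\gamma_{ij}$ and the extrinsic curvature $\mathcal K_{ij}$ freely, and let the Einstein constraints define $T^0{}_\mu$. We then choose field data that obey the Gauss law and Eq. (5), and invert (A1). The derivatives of $\gamma$ and $\mathcal K$ at a point can give $T^0{}_\mu$ any value. So every noncharacteristic state occurs in local data.

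*Oscillating data.* Let $W_{\rm in}$ be the given data. Choose coordinates with $x_0=0$, $\gamma_{ij}(0)=\delta_{ij}$ and $\xi'$ proportional to $dx^1$ modulo $N$. The solution of Eq. (8) is an eigenvector $\mathsf R$ of $\mathsf A^1$ with a nonreal eigenvalue. Put $r=\mathrm{Re}\,\mathsf R$. By Eq. (8), the image of $r$ under the differential of (A1) has

$$
\delta q_2=\delta q_3=\delta F_{23}=\delta U_F^{10}=0 .
$$

Let $\chi$ be a cutoff equal to one near the origin, and set

$$
\epsilon=\lambda^{-2m+1/2},\qquad f=-\epsilon\lambda^{-2}\chi\cos\lambda x^1,\qquad f'=\partial_1f .
$$

Make the following changes, with constant coefficients.

* Add $a_1f'$ to each scalar, and $a_2\,\partial_1f'$ to its momentum $\sqrt\gamma\,U_q^0$.
* Add $f'a_{3i}+a_4\,\partial_if'$ to each vector $X_i$.
* Add $\varepsilon^{ijl}a_{5l}\,\partial_jf'+a_6\,\delta^i_1f'$ to $\sqrt\gamma\,U_F^{i0}$. The Gauss law then adds $a_6\,\partial_1f'$ to $\sqrt\gamma\,U_q^0$. For gauge fields take $a_6=0$.
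* Add $a_7f\delta_{ij}$ to $\gamma_{ij}$, and $f'S^{ij}$ to $\mathcal K^{ij}-\gamma^{ij}\mathcal K$, with $S$ symmetric.

At leading order, the last step changes the scalar curvature by $-2a_7\,\partial_1f'$ and the momentum constraint by $S^{i1}\partial_1f'$. It can therefore produce any leading change in $T^0{}_\mu$. The changes in $\phi$, $g$ and $\partial g$ are only $O(\epsilon/\lambda)$.

We can thus match all components of $r$. This gives smooth constrained data $W_{{\rm in},\lambda}$ with

$$
\|W_{{\rm in},\lambda}-W_{\rm in}\|_{C^j}=O(\epsilon\lambda^j),\qquad
\epsilon^{-1}(W_{{\rm in},\lambda}-W_{\rm in})(\mathsf x/\lambda)\to r\cos\mathsf x^1 . \tag{A2}
$$

The limit is pointwise and bounded. In particular, the data converge in $C^{2m-1}$.

*An upper bound.* Suppose that, for a sequence $\lambda\to\infty$, these data have solutions $W_\lambda$ bounded in $C^m$ on a fixed neighborhood. By Borel's lemma, there is a smooth $W_0$ with data $W_{\rm in}$ that solves Eq. (7) to infinite order at $t=0$. Let $Y=W_\lambda-W_0$, in the variables $(\mathsf t,\mathsf x)=\lambda(t,x)$.

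The derivatives of $Y$ of order $m$ are $O(\lambda^{-m})$. Those of lower order are $O(\epsilon)$ at $\mathsf t=0$, by Eqs. (7) and (A2). Taylor's formula gives

$$
|Y|+|\partial_{\mathsf x}Y|\le C\lambda^{-m}(1+\mathsf t)^m .
$$

Let $\mathcal L_\lambda$ be the linearization of Eq. (7) about $W_0$ in these variables. The nonlinear remainder is quadratic in $Y$ and $\partial_{\mathsf x}Y$. Hence, for $\mathsf t,|\mathsf x|\le\lambda^{1/2}$,

$$
|\mathcal L_\lambda Y|\le C\lambda^{-2m}(1+\mathsf t)^{2m}. \tag{A3}
$$

*A decaying adjoint solution.* Expand the coefficients of the formal adjoint about the origin:

$$
\mathcal L_\lambda^*=\mathcal L_0^*+\lambda^{-1}\mathcal L_1^*+\cdots .
$$

Each $\mathcal L^*_j$ has polynomial coefficients. After a Fourier transform in $\mathsf x$, we have $\mathcal L_0^*=-[\partial_{\mathsf t}+\mathsf M(\eta)]$, where $\mathsf M=i\eta_j(\mathsf A^j)^T$ is evaluated at the origin.

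At $\eta=e_1$, the matrix $\mathsf M$ has eigenvalues of positive real part. Let $P(\eta)$ be the smooth continuation of their spectral projector. On a small closed ball around $e_1$, and for some $\sigma>0$, these eigenvalues have real part above $3\sigma$ and the others have real part below $\sigma$.

Consider smooth functions $\hat\Xi(\mathsf t,\eta)$ supported in this ball, with each $\eta$-derivative bounded by a polynomial in $\mathsf t$ times $e^{-2\sigma\mathsf t}$. The operators $\mathcal L_j^*$ with $j\ge1$ preserve this class. So does the following right inverse of $\partial_{\mathsf t}+\mathsf M$:

$$
\hat\Xi\mapsto\int_0^{\mathsf t}e^{-(\mathsf t-\mathsf t')\mathsf M}P\,\hat\Xi(\mathsf t')\,d\mathsf t'-\int_{\mathsf t}^\infty e^{-(\mathsf t-\mathsf t')\mathsf M}(1-P)\,\hat\Xi(\mathsf t')\,d\mathsf t' .
$$

Since $r=(\mathsf R+\bar{\mathsf R})/2$, we have $P(e_1)^Tr\ne0$. Choose $\ell$ with $r\cdot P(e_1)\ell\ne0$. Start from $\hat\Xi_0=\vartheta(\eta)\,e^{-\mathsf t\mathsf M}P\ell$, where $\vartheta$ is a cutoff in the ball with $\vartheta(e_1)=1$.

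Solving order by order gives $\Xi=\sum_{j\le m}\lambda^{-j}\Xi_j$ with $\mathcal L_\lambda^*\Xi=O(\lambda^{-m-1})$. Both $\Xi$ and this error decay faster than any power of $\mathsf t$ and $|\mathsf x|$. Cutting $\Xi$ off smoothly at $\mathsf t,|\mathsf x|\sim\lambda^{1/2}$ adds errors smaller than any power of $1/\lambda$.

Pair Eq. (A3) with the cut-off $\Xi$ and integrate by parts. This gives

$$
\int Y(0,\mathsf x)\cdot\Xi(0,\mathsf x)\,d^3\mathsf x=O(\lambda^{-2m}).
$$

By Eq. (A2), the same integral equals $\epsilon\,[C_0\,r\cdot P(e_1)\ell+o(1)]$ with $C_0\neq0$. Since $\epsilon\lambda^{2m}\to\infty$, this is a contradiction, and the Lemma follows.

## References

[1] T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).

[2] F. M. Ramazanoğlu, Phys. Rev. D **96**, 064009 (2017); **97**, 024008 (2018).

[3] M. Zumalacárregui and J. García-Bellido, arXiv:1308.4685.

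[4] P. Creminelli, M. Lewandowski, G. Tambalo and F. Vernizzi, arXiv:1809.03484.

[5] F. M. Ramazanoğlu, *Jordan frame beyond scalar-tensor theories*, arXiv:1901.00194.

[6] C. Deffayet and S. Garcia-Saenz, arXiv:2004.11619.

[7] M. Salgado, Class. Quantum Grav. **23**, 4719 (2006).

[8] Á. D. Kovács and H. S. Reall, Phys. Rev. D **101**, 124003 (2020).

[9] S. Garcia-Saenz, A. Held and J. Zhang, Phys. Rev. Lett. **127**, 131104 (2021); H. O. Silva, A. Coates, F. M. Ramazanoğlu and T. P. Sotiriou, arXiv:2110.04594; E. S. Demirboğa, A. Coates and F. M. Ramazanoğlu, arXiv:2112.04269.

[10] K. Clough, T. Helfer, H. Witek and E. Berti, Phys. Rev. Lett. **129**, 151102 (2022); A. Coates and F. M. Ramazanoğlu, arXiv:2205.07784.

[11] G. D'Amico, Z. Huang, M. Mancarella and F. Vernizzi, arXiv:1609.01272.

[12] P. Brax and P. Valageas, *Goldstone models of modified gravity*, Phys. Rev. D **95**, 043515 (2017).

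[13] E. Babichev and A. Lehébel, *The sound of DHOST*, arXiv:1810.09997.

[14] L. Samuelsson, C. S. Lopez-Monsalvo, N. Andersson and G. L. Comer, arXiv:0906.4002; A. Haber, A. Schmitt and S. Stetina, arXiv:1510.01982.

[15] P. Jiroušek, K. Shimada, A. Vikman and M. Yamaguchi, arXiv:2207.12611; M. A. Gorji, P. Jiroušek, A. Vikman and M. Yamaguchi, arXiv:2608.04094.

[16] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991), Ch. 5; G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems* (Edizioni della Normale, 2008), Ch. 7.

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators* (Springer, 1983), Secs. 8.7 and 12.4.

[18] Y. Fourès-Bruhat, Bull. Soc. Math. France **86**, 155 (1958).

[19] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, arXiv:1008.0048.

[20] D. Christodoulou, *The Action Principle and Partial Differential Equations* (Princeton University Press, 2000). For linearized multifluids, see L. Gavassino, arXiv:2210.05067.

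[21] G. Métivier, arXiv:math/0611441; N. Lerner, T. T. Nguyen and B. Texier, arXiv:1504.04477; K. Ndoumajoud and B. Texier, arXiv:2012.08222.
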